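\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pnq}{\mathbb{F}_q P^n}
\newcommand{\ol}[1]{\overline{#1}}

\title{Counting linear forms and small geometric partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many product sets, each confined to a hyperplane, does it take to partition $(\pnq)^n$? Goyal, Rademacher and Vempala showed that for large $q$ the answer is about $q^{n(n+1)/2}$ if every factor is a flat or a flat with a subflat removed. We give a one-page proof of their theorem by counting the linear forms that vanish on a random tuple. It needs only linearity of expectation and a union bound. It also gives a stronger bound, which is optimal within a factor $1-O(1/q)$ uniformly in $n$. With one more estimate, the same count shows that $2^{-O(n)}q^{n(n-1)/2}$ parts are needed when the factors are arbitrary.
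\end{abstract}

\section{Introduction}

Our subject is the following problem of Goyal, Rademacher and Vempala \cite{GRV}, in its principal case ($k=n$ in their notation).

\paragraph{Discrete partitioning problem (DPP).}
Write $\pnq$ for the projective space of dimension $n\ge1$ over $\FF_q$. We wish to split $(\pnq)^n$ into $N$ disjoint nonempty \emph{parts} so that every part $A$
\begin{enumerate}
\item is a product $A_1\times\dots\times A_n$, and
\item has all of its \emph{factors} $A_1,\dots,A_n$ inside one hyperplane, which may depend on $A$.
\end{enumerate}
How small can $N$ be?

\medskip
Such a partition arises at the leaves of a decision tree that finds a hyperplane through $n$ hidden points. That task was introduced in \cite{GRV} as a finite model for lower bounds on sampling from a convex body. The construction in \cite[Sec.~4]{GRV} has
\[
N_0:=\prod_{j=1}^n(1+q+\dots+q^j)\ \ge\ q^{n(n+1)/2}
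\]
parts. Its factors are \emph{almost-flats}: each is a flat, possibly with a flat of lower dimension removed. The main theorem of \cite{GRV} says that, for $q$ large compared with $n$, no partition with such factors is much smaller. Our purpose is to give a short proof of it.

\subsection{Related work}

DPP is a $q$-analogue of the box partitioning problem of Alon, Bohman, Holzman and Kleitman \cite{ABHK}. The only earlier proof of the almost-flat bound that we know of is the original one \cite[Sec.~6]{GRV}. We take from it the overall plan, which is to show that large parts are too degenerate to cover much of the space. As noted there, this plan resembles the corruption bound of communication complexity \cite{BPSW}.

We measure degeneracy by the expected size of a kernel. This is a standard device for random matrices over finite fields; see, e.g., Bl\"omer, Karp and Welzl \cite{BKW}. Our threshold for a large part matches a theorem of Quinlan \cite{Quinlan} and de Seguins Pazzis \cite{dSP}, by which an affine space of invertible $n\times n$ matrices has dimension at most $\binom n2$. That theorem provides one singular matrix in a larger space, whereas we need many, and we do not use it.

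Vempala \cite{Vempala} has recently proved a nearly quadratic lower bound for sampling, by way of a continuous partitioning bound for convex factors under the Gaussian measure. Communication lower bounds of order $n^2\log q$ are known for matrix rank over finite fields \cite{LSWW,SS}. These results concern different problems and do not give the bounds below.

\subsection{Our results}

The theorem to be reproved is the following. Its formula requires $q\ge3$.

\begin{theorem}[{\cite[Theorem 1.3]{GRV}}]\label{thm:grv}
Let $q\ge3$. A partition for DPP in which all factors are almost-flats has size
\[
N\ \ge\ q^{n(n+1)/2}\left(1-\frac1q\left(\frac{q+1}{q-2}\right)^{n}\right).
\]
\end{theorem}

This bound becomes vacuous when $n$ exceeds roughly $(q\ln q)/3$. Our argument gives an error term that does not depend on $n$.

\begin{theorem}[uniform lower bound for almost-flats]\label{thm:main}
Let $q\ge4$ and $\varepsilon=\frac{q-1}{q(q-3)}$. In a partition for DPP in which all factors are almost-flats, the parts with more than $q^{\binom n2}$ tuples cover at most an $\varepsilon$ fraction of $(\pnq)^n$, and
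\[
N\ \ge\ (1-\varepsilon)N_0 .
\]
\end{theorem}

For arbitrary factors, \cite{GRV} gives the lower bound $\Omega(q^n)$ when $q>n$, and the optimal bound $\Omega(q^3)$ when $n=2$. As a by-product of our method, we find that the smallest partition has $\log_qN=n^2/2+O(n)$.

\begin{theorem}[arbitrary factors]\label{thm:arbitrary}
For all $q$ and $n$, every partition for DPP has size $N\ge\frac13\,2^{-10n}q^{\binom n2}$.
\end{theorem}

This is a factor $2^{O(n)}q^n$ below $N_0$, so it does not settle the conjecture of \cite{GRV} that their construction is asymptotically optimal among all partitions.

\subsection{Techniques}

The proof in \cite{GRV} estimates the \emph{probability} that a tuple from a large part is linearly dependent. It cuts the part into pieces with minimal dimension patterns, alters the factors to make them compatible with a quotient, and cuts again into products of almost-lines. These are handled by an induction that rests on a Sylvester--Gallai type lemma.

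We estimate instead the \emph{expected number} of linear forms that vanish on the tuple, and all of those steps become unnecessary. The expectation is a sum over forms, and for a fixed form the $n$ points behave independently. Every tuple is annihilated by at least $q$ forms, and the average over all tuples is at most $q+1$. In a large part a union bound shows that the average is at least about $2q$. Hence large parts cover at most about a $1/q$ fraction of the space.

\subsection{Organization}

Sections~\ref{sec:prelims} and~\ref{sec:structured} contain the complete proofs of Theorems~\ref{thm:grv} and~\ref{thm:main}. Section~\ref{sec:arbitrary} is a supplement on arbitrary factors.

\section{Preliminaries}\label{sec:prelims}

Let $V=\FF_q^{n+1}$. The points of $\pnq$ are the one-dimensional subspaces of $V$, and the points inside a subspace $F$ make up the flat $\ol F$. From now on, dimension means vector space dimension. A nonempty almost-flat can be written as $\ol F\setminus\ol G$ with subspaces $G\subsetneq F$, where $G=0$ gives a flat. If $\dim F-\dim G=1$, it has $(|F|-|G|)/(q-1)=q^{\dim G}$ points.

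A \emph{form} is a linear map $V\to\FF_q$, possibly zero. We write $U^\perp$ for the set of forms that vanish on a subspace $U$, so that $|U^\perp|=q^{n+1-\dim U}$. In particular, at least $q^{n+1-s}$ forms vanish on any $s$ given points.

\begin{claim}[sections of an almost-flat]\label{claim:section}
Let $B=\ol F\setminus\ol G$ with $G\subsetneq F$, and let $\varphi$ be a form.
\begin{enumerate}
\item[(a)] If $\varphi\notin G^\perp$, then $\varphi$ vanishes on exactly a $1/q$ fraction of $B$.
\item[(b)] If $\dim F-\dim G\ge2$, then $\varphi$ vanishes on at least a $1/(q+1)$ fraction of $B$.
\end{enumerate}
\end{claim}

\begin{proof}
We may count vectors of $F\setminus G$, since each point of $B$ contains $q-1$ of them. In (a), $F\setminus G$ is a union of cosets of $G$, and on each coset $\varphi$ takes all values equally often. In (b), the fraction is at least $(|F|/q-|G|)/(|F|-|G|)$, which is at least $1/(q+1)$ because $|F|\ge q^2|G|$.
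\end{proof}

\section{Lower bound for structured partitions}\label{sec:structured}

\begin{definition}[excess]
For $x=(x_1,\dots,x_n)\in(\pnq)^n$, let
\[
e(x):=\#\{\text{forms vanishing on all of }x_1,\dots,x_n\}-q\ \ge\ 0.
\]
For a nonempty set $A$ of tuples, let $e(A)$ be the average of $e(x)$ over $x\in A$.
\end{definition}

If $x$ belongs to a part with hyperplane $\ol H$, then the $q$ forms of $H^\perp$ all vanish on $x$. So \emph{$e(x)$ is the number of forms outside $H^\perp$ that vanish on $x$}. Reordering the factors of a part does not change its excess.

\begin{lemma}[the average excess is small]\label{lem:average}
For any $c>0$, the parts $A$ with $e(A)\ge c$ cover at most a $1/c$ fraction of $(\pnq)^n$.
\end{lemma}

\begin{proof}
A nonzero form vanishes at a uniformly random point with probability $\frac{q^n-1}{q^{n+1}-1}<\frac1q$. So the expected number of forms vanishing on a uniformly random tuple is at most $1+q^{n+1}q^{-n}=q+1$. Thus $e$ is nonnegative with mean at most $1$. The lemma follows because the parts are disjoint.
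\end{proof}

\begin{lemma}[large parts have large excess]\label{lem:large}
If the factors of a part $A$ are almost-flats and $|A|>q^{\binom n2}$, then
\[
e(A)\ \ge\ q\left(1-\frac2{q-1}\right).
\]
\end{lemma}

\begin{proof}
Let $\ol H$ be the hyperplane of $A$, and write $A_i=\ol{F_i}\setminus\ol{G_i}$ with $G_i\subsetneq F_i$. Choose $x\in A$ uniformly at random, so that its coordinates are independent.

\medskip\noindent
\emph{Case 1: $\dim F_i-\dim G_i\ge2$ for some $i$, say $i=n$.}
Condition on $x_1,\dots,x_{n-1}$. At least $q^2-q$ forms outside $H^\perp$ vanish on these points. By Claim~\ref{claim:section}(b), each of them vanishes at $x_n$ with probability at least $1/(q+1)$. Hence $e(A)\ge\frac{q^2-q}{q+1}=q\bigl(1-\frac2{q+1}\bigr)$, which suffices.

\medskip\noindent
\emph{Case 2: $\dim F_i-\dim G_i=1$ for all $i$.}
Put $d_i=\dim G_i$ and order the factors so that $d_1\le\dots\le d_n$. Since $|A_i|=q^{d_i}$, we have $d_1+\dots+d_n>\binom n2$. Let $s\in\{0,\dots,n\}$ be the largest index with $d_1+\dots+d_s\le\binom s2$. Then $s<n$, and for $1\le t\le n-s$,
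\[
t\,d_{s+t}\ \ge\ d_{s+1}+\dots+d_{s+t}\ >\ \binom{s+t}2-\binom s2\ =\ t\left(s+\frac{t-1}2\right).
\]
As $d_{s+t}$ is an integer, $d_{s+t}\ge s+\lceil t/2\rceil$.

Condition on $x_1,\dots,x_s$. The number of forms that vanish on these points and lie in none of $G_{s+1}^\perp,\dots,G_n^\perp$ is at least
\[
q^{n+1-s}-\sum_{i>s}q^{n+1-d_i}
\ \ge\ q^{n+1-s}\Bigl(1-\sum_{t\ge1}q^{-\lceil t/2\rceil}\Bigr)
\ =\ q^{n+1-s}\left(1-\frac2{q-1}\right).
\]
By Claim~\ref{claim:section}(a), each such form vanishes on all of $x_{s+1},\dots,x_n$ with probability exactly $q^{-(n-s)}$. This is less than $1$, so the form is not in $H^\perp$. Multiplying the number of forms by this probability gives the bound.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
The bound in Lemma~\ref{lem:large} equals $1/\varepsilon$. By Lemma~\ref{lem:average}, the parts with more than $q^{\binom n2}$ tuples therefore cover at most an $\varepsilon$ fraction of the space. The other parts cover the rest, so
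\[
N\ \ge\ (1-\varepsilon)\frac{(1+q+\dots+q^n)^n}{q^{\binom n2}}
\ =\ (1-\varepsilon)\prod_{j=1}^n\frac{1+q+\dots+q^n}{q^{n-j}}
\ \ge\ (1-\varepsilon)N_0. \qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:grv})]
For $q\ge5$ we have $\frac{q-1}{q-3}\le\frac{q+1}{q-2}$. Hence $\varepsilon\le\frac1q\bigl(\frac{q+1}{q-2}\bigr)^n$, and Theorem~\ref{thm:main} gives the result. For $q\in\{3,4\}$ the asserted bound is negative unless $n=1$. In that case every part is a single point and $N=q+1$.
\end{proof}

\section{Lower bounds for unrestricted partitions}\label{sec:arbitrary}

Lemma~\ref{lem:average} assumes nothing about the factors. To extend Lemma~\ref{lem:large}, we replace Claim~\ref{claim:section} by the variance estimate familiar from pairwise independent hashing \cite{ILL}. Put $K=2^{10}$ and $y_+=\max(y,0)$.

\begin{lemma}[large parts with arbitrary factors]\label{lem:arbitrary}
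Every part $A$ with $|A|>K^nq^{\binom{n+1}2}$ has $e(A)\ge3/2$.
\end{lemma}

\begin{proof}
Let $\ol H$ be the hyperplane of $A$, and order the sizes $m_i=|A_i|$ so that $m_1\le\dots\le m_n$. Let $s\in\{0,\dots,n\}$ be the largest index with $m_1\cdots m_s\le K^sq^{\binom{s+1}2}$, and put $r=n-s\ge1$. For $1\le t\le r$ we have $m_{s+t}^t\ge m_{s+1}\cdots m_{s+t}>K^tq^{st+t(t+1)/2}$, so
\begin{equation}\label{eq:sizes}
m_{s+t}>Kq^{s+(t+1)/2}.
\end{equation}
Since $m_n\le|\ol H|<q^n$, the case $t=r$ shows that $q^r>K$.

Choose $x\in A$ uniformly and condition on $x_1,\dots,x_s$. Let $S\subseteq V$ be their span, so that $|S^\perp|\ge q^{r+1}$. Take $\varphi\in S^\perp$ uniformly at random, and let $\pi_i$ be the fraction of $A_i$ on which $\varphi$ vanishes. The conditional expectation of $e(x)$ equals
\begin{equation}\label{eq:conditional}
|S^\perp|\,q^{-r}\;\EE_\varphi\Bigl[\mathbf 1_{\varphi\notin H^\perp}\prod_{i>s}(q\pi_i)\Bigr].
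\end{equation}

The form $\varphi$ always vanishes on $\ol S$, and it vanishes at any other point with probability $1/q$. For $p,p'\notin\ol S$ these events are independent unless $S+p=S+p'$. Given $p$, this happens for at most $q^s$ points $p'$, and the covariance is then at most $1/q$. Thus $\pi_i$ has mean at least $1/q$ and variance at most $q^{s-1}/m_i$. By Cauchy--Schwarz and \eqref{eq:sizes},
\[
\sum_{i>s}\EE(1-q\pi_i)_+\ \le\ \sum_{i>s}q\,\EE|\pi_i-\EE\pi_i|\ \le\ \sum_{i>s}\sqrt{\frac{q^{s+1}}{m_i}}
\ \le\ \frac1{32}\sum_{t\ge1}2^{-(t-1)/4}\ <\ \frac15 .
\]
Also $\Pr(\varphi\in H^\perp)\le q^{-r}<1/K$. Nonnegative numbers $y_j$ satisfy $\prod_jy_j\ge1-\sum_j(1-y_j)_+$. Applying this to the indicator and the numbers $q\pi_i$ shows that \eqref{eq:conditional} is at least $q(1-1/5-1/K)\ge3/2$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:arbitrary})]
By Lemmas~\ref{lem:average} and~\ref{lem:arbitrary}, at least a third of all tuples lie in parts of size at most $K^nq^{\binom{n+1}2}$. There are at least $q^{n^2}$ tuples, and $n^2-\binom{n+1}2=\binom n2$.
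\end{proof}

\paragraph{The case $n=2$.}
Here the right order is $q^3$ \cite[Theorem 1.1]{GRV}. The proof in \cite{GRV} is a rank argument in the manner of Graham and Pollak \cite{GP}, and we remark that it works without the reduction to canonical partitions. Assign each part to one line containing its factors. For a line $L$, let $D_L$ be the set of $p\in L$ such that the part containing $(p,p)$ is not assigned to $L$. Each point lies on $q+1$ lines, so $\sum_L|D_L|=q(q^2+q+1)$. Two distinct points determine their line, so the parts assigned to $L$ cover exactly the off-diagonal entries of $D_L\times D_L$. They therefore express $J-I$, where $J$ is the all-ones matrix of order $|D_L|$, as a sum of matrices of rank at most one. This takes at least $|D_L|-1$ parts. Summing over the $q^2+q+1$ lines gives $N\ge(q-1)(q^2+q+1)=q^3-1$.

\end{document}
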